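\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\begin{document}
\title{The large sieve for primes beyond the Bombieri--Davenport bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For real $N,Q\geq 1$ let $\Delta(N,Q)$ be the least number such that
\[
\sum_{q\leq Q}\ \sumstar_{\chi\bmod q}\Big|\sum_{p\leq N}a_p\chi(p)\Big|^2
\leq\Delta(N,Q)\sum_{p\leq N}|a_p|^2
\]
holds for all complex $a_p$, the star indicating primitive characters. The
large sieve gives $\Delta(N,Q)\leq N+Q^2$, and the trivial character shows that
$\Delta(N,Q)\geq\pi(N)$. Confirming a conjecture of Elliott, Schlage-Puchta
\cite[Theorem 2]{SP} proved that $\Delta(N,Q)\ll_\epsilon N/\log N$ for
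$N>Q^{2+\epsilon}$. The best constant we know of for this whole range comes
from earlier work of Bombieri and Davenport \cite{BD}.

\begin{Theo}[Bombieri--Davenport]\label{BD}
If $N>Q^{2+\epsilon}$ and $N\to\infty$, then
\[
\Delta(N,Q)\leq\frac{(2+o(1))N}{\log(N/Q^2)}.
\]
\end{Theo}

Indeed, if $a_p=0$ for $p\leq R$, then
\[
\sum_{q\leq R}\log\frac Rq\ \sumstar_{\chi\bmod q}
\Big|\sum_{p\leq N}a_p\chi(p)\Big|^2\leq(N+R^2)\sum_{p\leq N}|a_p|^2;
\]
see \cite[Th\'eor\`eme 8]{Bom}, and \cite{FI} for recent work on such
inequalities. One takes $R=\sqrt N/\log N$ and treats the primes up to $R$ by
the ordinary large sieve.

More is known when $N$ is a high power of $Q$. An estimate of Motohashi, quoted
in \cite{SP}, has a better constant for $a_p=1$ and $N>Q^{5+\epsilon}$. The
generalized Riemann hypothesis (GRH), inserted into \cite[Lemma 7]{SP}, gives
\begin{equation}\label{GRH}
\Delta(N,Q)=\pi(N)+O(Q^2\sqrt N\log N)\qquad(Q\leq N).
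\end{equation}
A proof of GRH was announced in November 2026 \cite{Alp}; see \cite{Liu} for a
written account. This settles the range $N>Q^{4+\epsilon}$. For $N\leq Q^4$,
however, (\ref{GRH}) is weaker than the large sieve, and to our knowledge the
constant in Theorem \ref{BD} has not been improved there.

The quantity $N/Q^2$ is the level of a sieve. It is a natural limit, because for
$d>N/Q^2$ there are fewer multiples of $d$ up to $N$ than there are characters,
up to a constant factor. We shall pass this limit for $N>Q^3$ by finding
cancellation between different values of $d$. The first assertion below uses
only classical results. The second uses the bound
\begin{equation}\label{Lind}
\sum_{n\leq y}\chi(n)\ll_\epsilon y^{1/2}q^\epsilon
\qquad(\chi\bmod q\mbox{ nonprincipal},\ y\geq1),
\end{equation}
which is a standard consequence of GRH.

\begin{Theo}\label{Main}
Let $Q^3\leq N\leq Q^4$. Then, uniformly in $Q$ as $N\to\infty$,
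\[
\Delta(N,Q)\leq\frac{(2+o(1))N}{\log(N/Q^2)+\kappa\log(N/Q^3)}
\]
with $\kappa=1/6$. If (\ref{Lind}) holds, the same is true with $\kappa=1/2$.
\end{Theo}

Thus for $N=Q^A$ with $3<A\leq4$, the coefficient $2A/(A-2)$ of $N/\log N$ in
Theorem \ref{BD} is lowered to
\[
\frac{12A}{7A-15},\qquad\mbox{and, given (\ref{Lind}), to}\qquad
\frac{4A}{3A-7}.
\]
At $A=4$ these three numbers are $4$, $48/13$ and $16/5$.

In view of (\ref{GRH}) one might expect that $\Delta(N,Q)\sim\pi(N)$ whenever
$Q^2=o(\pi(N))$. This is false, even with any power of the logarithm to spare.

\begin{Theo}\label{Lower}
For every $B>0$ there is a $\delta>0$ such that
\[
\Delta(N,Q)\geq(1+\delta)\pi(N)
\]
for all sufficiently large $N$ and all $Q\geq\sqrt N(\log N)^{-B}$.
\end{Theo}

We have not been able to decide whether $\Delta(N,Q)\ll N/\log N+Q^2$ with an
absolute constant, nor whether $\Delta(N,Q)\sim\pi(N)$ for all
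$N>Q^{2+\epsilon}$. For $N\leq Q^3$ our method does not improve on Theorem
\ref{BD}.

In terms of arithmetic progressions, Theorem \ref{Main} gives the following.

\begin{Cor}\label{AP}
With $N,Q,\kappa$ as in Theorem \ref{Main} we have
\begin{multline*}
\sum_{\substack{q\leq Q\\ q\ \mathrm{prime}}}(q-1)\sum_{a=1}^{q-1}
\Big|\sum_{\substack{p\leq N\\ p\equiv a\bmod q}}a_p
-\frac1{q-1}\sum_{\substack{p\leq N\\ p\neq q}}a_p\Big|^2\\
\leq\frac{(2+o(1))N}{\log(N/Q^2)+\kappa\log(N/Q^3)}\sum_{p\leq N}|a_p|^2.
\end{multline*}
\end{Cor}

As in \cite{SP}, we sieve the dual form. The use of a bilinear remainder term to
pass the trivial level goes back to the work of Motohashi \cite{Mot} and Iwaniec
\cite{Iwa2} on the Brun--Titchmarsh theorem. We estimate this remainder by
Cauchy's inequality and Poisson summation, in the spirit of the dispersion
method (compare \cite{BFI}). The difference is that we are dealing with an
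arbitrary function to each modulus, so that no bounds for Kloosterman sums are
available. The saving comes instead from the fact that a unit modulo $q$ has few
square roots. Theorem \ref{Lower} rests on the irregularities exploited by Maier
\cite{Mai}, which we transfer to the large sieve by a family of Farey fractions
lying very close to an arithmetic progression.

We need two known results on sifted sets.

\begin{Lem}[Iwaniec]\label{Sieve}
Let $\nu_n\geq0$ be a finitely supported sequence, let $Z>0$, and put
$r(d)=\sum_{d\mid n}\nu_n-Z/d$. Let $\eta>0$ and $D_1,D_2>1$, and suppose that
$D=D_1D_2$ is large in terms of $\eta$. Then
\[
\sum_{p>\sqrt D}\nu_p\leq\frac{(2+\eta)Z}{\log D}
+C(\eta)\max_{|\alpha_d|,|\beta_n|\leq1}
\Big|\sum_{d\leq D_1}\sum_{n\leq D_2}\alpha_d\beta_nr(dn)\Big|.
\]
\end{Lem}

This is the upper bound in \cite[Theorem 1]{Iwa}, with sifting parameter
$\sqrt D$, combined with Mertens' theorem.

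\begin{Lem}[Buchstab, Maier]\label{Buch}
For fixed $u>1$ and $z\to\infty$, the number of integers up to $z^u$ without
prime factors $\leq z$ is $(\omega(u)+o(1))z^u/\log z$, where $\omega$ is
Buchstab's function. There are arbitrarily large $u$ with
$e^\gamma\omega(u)>1$.
\end{Lem}

See \cite[Lemmas 3 and 4]{Mai}.

We write $x\sim X$ in conditions of summation for $X\leq x<2X$. The distance
from $x$ to the nearest integer is $\|x\|$, and $\E F$ is the mean of a periodic
function $F$ on $\Z$. We put $\hat W(x)=\int W(t)e(-xt)\,dt$. A bar over a
residue denotes its inverse to the relevant modulus. The number $\epsilon>0$ is
arbitrarily small and may change from one line to the next.

Let $c_\chi$ be complex numbers, indexed by the primitive characters of
conductor at most $Q$, with $\sum|c_\chi|^2=1$. Put
\[
f(n)=\sum_\chi c_\chi\chi(n),\qquad
w_q=\Big(\ \sumstar_{\chi\bmod q}|c_\chi|^2\Big)^{1/2}.
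\]
By duality, $\Delta(N,Q)$ is the maximum of $\sum_{p\leq N}|f(p)|^2$ over all
such $f$. Fix a smooth function $W$ with compact support in $(0,\infty)$, and
define
\[
E(d)=\sum_mW\Big(\frac{dm}N\Big)|f(dm)|^2
-\hat W(0)\frac Nd\sum_{(q,d)=1}\frac{\varphi(q)}qw_q^2.
\]
The following estimate contains the main work.

\begin{Prop}\label{Bil}
Let $Q^3\leq N\leq Q^4$, $H=N/Q^2$ and $J=N/Q^3$. Suppose that
$1\leq D_1\leq H$, $1\leq D_2\leq J$ and $|\alpha_d|,|\beta_n|\leq1$. Then
\[
\Big|\sum_{d\leq D_1}\sum_{n\leq D_2}\alpha_d\beta_nE(dn)\Big|^2
\ll N^{2+\epsilon}\Big(\frac{D_1D_2^2}{HJ}+M\Big),
\]
where $M$ may be chosen in either of the following ways.
\begin{enumerate}
\item[(i)] $M=(D_1/H)^2D_2(Q^{1/j}+D_2Q^{-1/j})$, for any fixed integer
$j\geq1$.
\item[(ii)] $M=D_1/H$, provided that (\ref{Lind}) holds.
\end{enumerate}
The implied constant depends only on $\epsilon$, $W$ and $j$.
\end{Prop}

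{\em Proof:}
We first pass to additive characters. Moduli with $w_q=0$ are omitted
throughout. For $\chi$ primitive modulo $q$ put
\[
b_\chi=\frac{c_\chi\sqrt q}{w_q\tau(\overline\chi)},\qquad
u_q=\sumstar_{\chi\bmod q}b_\chi\chi,
\]
where $\tau$ is the Gauss sum. Then $\sum^*_{\chi\bmod q}|b_\chi|^2=1$ and
$\E|u_q|^2\leq1$. For all integers $d,m$ we have
\[
f(dm)=\sum_{q\leq Q}\frac{w_q}{\sqrt q}\ \sumstar_{a\bmod q}
u_q(d\bar a)e(am/q),
\]
with $a$ running over reduced residues. We square and apply Poisson summation
in $m$. This gives
\begin{equation}\label{Poisson}
E(d)=\frac Nd\sum_{q_1,q_2}\frac{w_{q_1}w_{q_2}}{\sqrt{q_1q_2}}
\sum_{k\neq0}\hat W\Big(\frac{Nk}{dq_1q_2}\Big)
\sumstar_{a_1,a_2}u_{q_1}(d\bar a_1)\overline{u_{q_2}(d\bar a_2)},
\end{equation}
where the reduced residues $a_i\bmod q_i$ are subject to
\begin{equation}\label{Det}
a_2q_1-a_1q_2\equiv k\pmod{q_1q_2}.
\end{equation}
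Here we have used that $k=0$ forces $q_1=q_2$ and $a_1=a_2$, so that this
frequency contributes exactly the term subtracted in the definition of $E(d)$.

Replace $d$ by $dn$ in (\ref{Poisson}) and split into dyadic ranges $d\sim X$,
$n\sim Y$, $q_i\sim Q_i$, where $X\leq D_1$, $Y\leq D_2$ and $Q_i\leq Q$. By the
rapid decay of $\hat W$, only $|k|\leq K=N^{\epsilon-1}XYQ_1Q_2$ need be kept.
Note that
\begin{equation}\label{K}
K\leq N^\epsilon\,\frac{XY}H\,\frac{Q_i}Q\qquad(i=1,2).
\end{equation}
We may assume that $K\geq1$. Since $Y\leq J=H/Q$, this implies
$X\geq N^{-\epsilon}Q$, and hence
\[
X_1:=2X+4Q\ll N^\epsilon X.
\]
For $x>0$, Mellin inversion gives
$\hat W(\pm x)=\int_{\Re s=1/\log N}x^{-s}\Omega_\pm(s)\,ds$ with
$\int|\Omega_\pm(s)|\,|ds|\ll\log N$. This separates the variables in $\hat W$,
and each resulting factor has absolute value $\asymp1$.

Next we fix $g=(q_1,q_2)$. By (\ref{Det}), $g$ divides $k$. Write $k=k_0h$, where
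$h$ is the largest positive divisor of $k$ coprime to $g$. Then $g\mid k_0$ and
$h\leq K/g$. As $k_0$ is composed of primes dividing $g$, it takes only
$O(N^\epsilon)$ values, and we fix it as well. If (\ref{Det}) is soluble, then
$(h,q_1q_2)=1$: a prime dividing $k$ and one of the $q_i$ also divides the other.
We may therefore substitute $ha_i$ for $a_i$.

Let $\mathcal V$ be the set of quadruples $v=(q_1,a_1,q_2,a_2)$ with
$q_i\sim Q_i$, $q_i\leq Q$, $(q_1,q_2)=g$ and reduced residues $a_i\bmod q_i$
satisfying
\begin{equation}\label{Det0}
a_2q_1-a_1q_2\equiv k_0\pmod{q_1q_2}.
\end{equation}
Each pair $(q_1,q_2)$ occurs at most $g$ times in $\mathcal V$, because
(\ref{Det0}) determines $a_1$ modulo $q_1/g$, and $a_1$ determines $a_2$. Let
$\mathcal R$ be the set of pairs $r=(n,h)$ of positive integers with $n\leq2Y$
and $h\leq K/g$, and put $R=|\mathcal R|\leq2YK/g$. We use the abbreviations
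\[
\chi(r)=\chi(n)\overline{\chi(h)},\qquad u_q(xr)=u_q(xn\bar h),
\]
the latter being $0$ if $(h,q)>1$. The terms under consideration contribute
\begin{equation}\label{Contr}
\ll\frac{N^{1+\epsilon}}{XY\sqrt{Q_1Q_2}}\,S,\qquad
S=\sum_{v\in\mathcal V}w_{q_1}w_{q_2}\sum_{1\leq d\leq X_1}|\Psi_v(d)|,
\end{equation}
where
\[
\Psi_v(d)=\sum_{r\in\mathcal R}\theta_r\,u_{q_1}(d\bar a_1r)
\overline{u_{q_2}(d\bar a_2r)}
\]
for certain coefficients $|\theta_r|\leq1$ which do not depend on $v$ or $d$.

A direct use of Cauchy's inequality would lead to fourth moments of the $u_q$,
over which we have no useful control. We therefore introduce the weights
\[
\rho_q(x)=\Big(1+\frac1R\sum_{r\in\mathcal R}|u_q(xr)|^2\Big)^{1/2},
\]
which satisfy $\rho_q\geq1$ and $\E\rho_q^2\leq2$. Let $V$ be a multiple of
$x^{-2}\sin^2(\pi x/2)$ with $V\geq1$ on $[0,1]$, so that $\hat V$ vanishes
outside $[-1,1]$. Then $S^2\leq S_1S_2$, where
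\begin{align*}
S_1&=\sum_{v\in\mathcal V}w_{q_1}^2w_{q_2}^2\sum_{1\leq d\leq X_1}
\rho_{q_1}(d\bar a_1)\rho_{q_2}(d\bar a_2),\\
S_2&=\sum_{v\in\mathcal V}\sum_{d\in\Z}V\Big(\frac d{X_1}\Big)G_v(d),\qquad
G_v(d)=\frac{|\Psi_v(d)|^2}{\rho_{q_1}(d\bar a_1)\rho_{q_2}(d\bar a_2)}.
\end{align*}
Since $X_1\geq Q$, the inner sum in $S_1$ is $O(X_1)$ by Cauchy's inequality.
Hence
\begin{equation}\label{S1}
S_1\ll gX_1\Gamma_g^2,\qquad\mbox{where}\quad\Gamma_g=\sum_{g\mid q}w_q^2.
\end{equation}

To estimate $S_2$, define for $r,r'\in\mathcal R$ the function
\[
\Phi_q^{r,r'}(x)=\frac{u_q(xr)\overline{u_q(xr')}}{\rho_q(x)}
=\sum_{t\bmod q}\phi_q^{r,r'}(t)e(tx/q).
\]
By Parseval's identity and the choice of $\rho_q$,
\begin{equation}\label{Pars}
\sum_{r,r'}\sum_{t\bmod q}|\phi_q^{r,r'}(t)|^2
=\E\,\frac{\big(\sum_r|u_q(xr)|^2\big)^2}{\rho_q(x)^2}
\leq R^2\,\E\rho_q^2\leq2R^2.
\end{equation}
Moreover,
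\[
G_v(d)=\sum_{r,r'}\theta_r\overline{\theta_{r'}}\sum_{t_1,t_2}
\phi_{q_1}^{r,r'}(t_1)\overline{\phi_{q_2}^{r,r'}(t_2)}\,e(d\vartheta),
\qquad\vartheta=\frac{t_1\bar a_1}{q_1}-\frac{t_2\bar a_2}{q_2}.
\]
The sum $\sum_dV(d/X_1)e(d\vartheta)$ is always $O(X_1)$. It equals
$X_1\hat V(0)$ if $\vartheta\in\Z$, and it vanishes if $\|\vartheta\|>1/X_1$. The
terms with $\vartheta\in\Z$ thus add up to $X_1\hat V(0)\,\E G_v$, and
$\E G_v\leq\E|\Psi_v|^2$. It follows that
\begin{equation}\label{S2}
S_2\ll X_1\sum_{v\in\mathcal V}\E|\Psi_v|^2
+X_1\sum_{r,r'}\ \sum_{\substack{v,t_1,t_2\\ 0<\|\vartheta\|\leq1/X_1}}
|\phi_{q_1}^{r,r'}(t_1)\phi_{q_2}^{r,r'}(t_2)|.
\end{equation}

We claim that a given pair $(q_1,t_1)$ occurs in
\begin{equation}\label{Degree}
\ll N^\epsilon QQ_2/X_1
\end{equation}
of the triples $(v,t_1,t_2)$ with $0<\|\vartheta\|\leq1/X_1$. Since
$q_2/X_1\leq1/4$, such a triple satisfies $0<\|q_2\vartheta\|\leq2Q_2/X_1$. By
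(\ref{Det0}) we have $q_2\equiv-k_0\bar a_1\pmod{q_1}$, so that
\[
0<\Big\|\frac{t_1k_0\bar a_1^2}{q_1}\Big\|\leq\frac{2Q_2}{X_1}.
\]
Write $t_1k_0/q_1=t/q'$ in lowest terms. Then $t\bar a_1^2\equiv l\pmod{q'}$ for
one of at most $4q'Q_2/X_1$ nonzero integers $l$. A unit modulo $q'$ has
$O(N^\epsilon)$ square roots, and each class modulo $q'$ splits into $q_1/q'$
classes modulo $q_1$. This leaves $O(N^\epsilon Q_1Q_2/X_1)$ choices for $a_1$.
Given $a_1$, the modulus $q_2\leq Q$ lies in a fixed class modulo $q_1$, which
allows $O(Q/Q_1)$ values. Finally $a_2$ is determined by (\ref{Det0}), and $t_2$
is determined because $1/X_1<1/(2q_2)$. This proves (\ref{Degree}).

In the same way, a given pair $(q_2,t_2)$ occurs $O(N^\epsilon QQ_1/X_1)$ times.
There are at most $2Q_i/g$ moduli $q_i$. By Cauchy's inequality and
(\ref{Pars}), the second term in (\ref{S2}) is therefore
\begin{equation}\label{Off}
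\ll N^\epsilon Q\sqrt{Q_1Q_2}\cdot R^2\frac{\sqrt{Q_1Q_2}}g
=N^\epsilon\frac{R^2QQ_1Q_2}g.
\end{equation}

For the first term in (\ref{S2}) we return to multiplicative characters. With
$\Theta(\xi)=\sum_r\theta_r\xi(r)$ we have
\[
\Psi_v(d)=\sumstar_{\chi\bmod q_1}\ \sumstar_{\psi\bmod q_2}
b_\chi\overline{b_\psi}\,\overline\chi(a_1)\psi(a_2)\,
\Theta(\chi\overline\psi)\,\chi\overline\psi(d).
\]
If $\chi\overline\psi=\chi'\overline{\psi'}$, then the conductor of
$\chi\overline{\chi'}$ divides $g$. So each character modulo $[q_1,q_2]$ arises
from at most $g$ pairs, and orthogonality gives
\[
\E|\Psi_v|^2\leq g\ \sumstar_{\chi\bmod q_1}\ \sumstar_{\psi\bmod q_2}
|b_\chi b_\psi\Theta(\chi\overline\psi)|^2.
\]
Put $\mu_i(\chi)=g|b_\chi|^2/(2Q_i)$ if $\chi$ is primitive to a modulus
$q\sim Q_i$ with $g\mid q$ and $q\leq Q$, and $\mu_i(\chi)=0$ otherwise. Then
\begin{equation}\label{Mu}
\sum_\chi\mu_i(\chi)\leq1,\qquad\mu_i(\chi)\leq g/Q_i.
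\end{equation}
As each pair of moduli occurs at most $g$ times in $\mathcal V$, we obtain
\begin{equation}\label{Diag}
\sum_{v\in\mathcal V}\E|\Psi_v|^2\leq4Q_1Q_2T,\qquad
T=\sum_{\chi,\psi}\mu_1(\chi)\mu_2(\psi)|\Theta(\chi\overline\psi)|^2.
\end{equation}
By (\ref{S1}), (\ref{S2}), (\ref{Off}) and (\ref{Diag}), the square of the
contribution (\ref{Contr}) is
\[
\ll N^{2+\epsilon}\Gamma_g^2\Big(\frac{gT}{Y^2}+\frac{R^2Q}{XY^2}\Big)
\ll N^{2+\epsilon}\Gamma_g^2\Big(\frac{gT}{Y^2}+\frac{XY^2}{HJ}\Big),
\]
where we used $R\leq2YK$, (\ref{K}) and $H^2/Q=HJ$. Since
$\sum_g\Gamma_g\ll N^\epsilon$, it remains to prove that
\begin{equation}\label{Goal}
\frac{gT}{Y^2}\ll N^\epsilon\Big(M+\frac{D_1D_2^2}{HJ}\Big).
\end{equation}

In case (i) we sum over $h$ trivially. By (\ref{Mu}), this gives
$T\leq(K/g)^2\sum_\psi\mu_2(\psi)|P(\psi)|^2$ for some sum
$P(\psi)=\sum_{n\leq2Y}\beta'_n\overline\psi(n)$ with $|\beta'_n|\leq1$.
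H\"older's inequality, (\ref{Mu}) and the large sieve for $P^j$ yield
\[
T\ll N^\epsilon\frac{K^2}{g^2}\Big(\frac g{Q_2}(Q^2+Y^j)Y^j\Big)^{1/j}.
\]
We insert (\ref{K}) with $i=2$ and use $(Q_2/Q)^2\leq(Q_2/Q)^{1/j}$ to get
\[
\frac{gT}{Y^2}\ll N^\epsilon\Big(\frac XH\Big)^2Y(Q^{1/j}+YQ^{-1/j}).
\]
This implies (\ref{Goal}).

In case (ii) we remove the coefficients $\theta_r$ by the majorant argument
familiar from Heath-Brown's work on double zeta sums \cite{HB}. Put
$m_i(r,r')=\sum_\chi\mu_i(\chi)\chi(r)\overline{\chi(r')}$. Then
\[
T=\sum_{r,r'}\theta_r\overline{\theta_{r'}}\,m_1(r,r')\overline{m_2(r,r')}
\leq\max(T_1,T_2),
\]
where
\[
T_i=\sum_{r,r'}|m_i(r,r')|^2=\sum_{\chi,\chi'}\mu_i(\chi)\mu_i(\chi')
\Big|\sum_{n\leq2Y}\chi\overline{\chi'}(n)\Big|^2
\Big|\sum_{h\leq K/g}\chi\overline{\chi'}(h)\Big|^2.
\]
For $\chi\neq\chi'$ the character $\chi\overline{\chi'}$ is nonprincipal, and
(\ref{Lind}) applies to both sums. The terms with $\chi=\chi'$ contribute at most
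$R^2g/Q_i$ by (\ref{Mu}). Together with (\ref{K}) this shows that
\[
\frac{gT_i}{Y^2}\ll N^\epsilon\Big(\frac KY+\frac{K^2}{Q_i}\Big)
\ll N^\epsilon\Big(\frac XH+\frac{X^2Y^2}{H^2Q}\Big).
\]
The last fraction is at most $XY^2/(HJ)$, because $X\leq H\leq Q^2$. Hence
(\ref{Goal}) holds in this case too, and the proposition follows.\qed

\medskip
We now deduce Theorem \ref{Main}. Fix $0<\eta<1/10$, and keep the notation $H$
and $J$. We have $\log H\geq\frac13\log N$. If $J\leq N^\eta$, then Theorem
\ref{BD} already gives the assertion up to a factor $1+O(\eta)$. So assume that
$J>N^\eta$.

Choose $W$ supported in $[\eta/2,1+\eta]$, with $0\leq W\leq1$ and $W=1$ on
$[\eta,1]$. We apply Lemma \ref{Sieve} to
\[
\nu_n=W\Big(\frac nN\Big)\Big(|f(n)|^2+\sum_{q:\,(q,n)>1}w_q^2\Big),
\qquad Z=\hat W(0)N\leq(1+\eta)N.
\]
The sum over $q$ has been added to make the density of the multiples of $d$
equal to $1/d$. Indeed, M\"obius inversion gives
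\[
\sum_{m:\,(dm,q)>1}W\Big(\frac{dm}N\Big)
=\frac Zd\Big(1-\frac{\varphi(q)}q1_{(q,d)=1}\Big)+O(N^\epsilon),
\]
and so $r(d)=E(d)+O(N^\epsilon)$.

For the first assertion we take
\[
D_1=HJ^{-2/3}N^{-\eta},\qquad D_2=J^{5/6}.
\]
Since $N^\eta<J\leq Q$, we have $Q=D_2^{s/2}$ with $12/5\leq s\ll1/\eta$. The
interval $[5s/6,5s/4]$ has length at least $1$, so it contains an integer $j$.
Both $Q^{1/j}$ and $D_2Q^{-1/j}$ are then at most $D_2^{3/5}$. In case (i) of
Proposition \ref{Bil} we get
\[
M\leq2(D_1/H)^2D_2^{8/5}=2N^{-2\eta}.
\]
For the second assertion we take
\[
D_1=HN^{-\eta},\qquad D_2=J^{1/2},
\]
and case (ii) gives $M=N^{-\eta}$.

With either choice, $D_1D_2^2/(HJ)=N^{-\eta}$ and
$D=HJ^\kappa N^{-\eta}\leq N^{5/8}$. The remainder in Lemma \ref{Sieve} is
therefore $O_\eta(N^{1-\eta/3})$. For large $N$ we obtain
\[
\sum_{\eta N<p\leq N}|f(p)|^2\leq\frac{(2+O(\eta))N}{\log(HJ^\kappa)}.
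\]
The remaining primes contribute at most $\Delta(\eta N,Q)$, which is
$O(\eta N/\log N)$ by Theorem \ref{BD}. As $\eta$ is arbitrary, Theorem
\ref{Main} follows.

\medskip
We turn to Theorem \ref{Lower}. Put $L=\log N$. By monotonicity we may take
$Q=\sqrt NL^{-B}$. Using Lemma \ref{Buch}, fix $u>6B+1$ with
$e^\gamma\omega(u)>1$, and put $z=L^{1/3}$ and $Y=z^u$.

By Page's theorem \cite[Chapter 20]{Dav}, we have
$\pi(N;d,a)=(1+o(1))\pi(N)/\varphi(d)$ uniformly for $d\leq\exp(2L^{1/3})$ and
$(a,d)=1$, unless $d$ is a multiple of one possible exceptional modulus, which
tends to infinity with $N$. Let $d$ be the product of the primes up to $z$. If the
exceptional modulus divides this product, we remove its largest prime factor from
$d$. That prime also tends to infinity, so in any case
$d/\varphi(d)=(e^\gamma+o(1))\log z$.

Let $\mathcal P$ be the set of primes $Q<p\leq N$ which are congruent modulo $d$
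to an integer in $[1,Y]$. Since $Y=o(d)$, Lemma \ref{Buch} gives
\begin{equation}\label{Many}
|\mathcal P|\geq(e^\gamma\omega(u)+o(1))\,\frac Yd\,\pi(N).
\end{equation}

Fix a small $\eta>0$, and now let $W$ be the convolution of the indicator
function of $[-\eta,1+\eta]$ with a sufficiently narrow Fej\'er kernel. Then
$0\leq W\leq1$, $\int W=1+2\eta$ and $W\geq1-\eta$ on $[0,1]$. Also $\hat W$ is
continuous and supported in some interval $[-C,C]$. Put $K=\lceil Cd/Y\rceil$ and
$\lambda_k=(Y/d)\hat W(kY/d)$. By Poisson summation,
\begin{equation}\label{Window}
\sum_{|k|\leq K}\lambda_ke(kp/d)=\sum_{j\in\Z}W\Big(\frac{p+jd}Y\Big)\geq1-\eta
\qquad(p\in\mathcal P).
\end{equation}
Comparing Riemann sums with integrals, we also have
\begin{equation}\label{Norms}
\sum_k|\lambda_k|\ll_\eta1,\qquad
\sum_k|\lambda_k|^2\leq(1+2\eta+o(1))\frac Yd.
\end{equation}

Let $m$ be the largest multiple of $\prod_{p\leq L/10}p$ with $1+5Km\leq Q$. This
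product is $N^{1/10+o(1)}$ and $K=N^{o(1)}$, so $m=(1+o(1))Q/(5K)$. Clearly
$d\mid m$. For $3K\leq k\leq5K$ put
\[
q_k=1+km,\qquad
x_k=\frac{k^2m/d}{q_k}=\frac kd-\frac1{dm}+\frac1{dmq_k}.
\]
Then $Q/2<q_k\leq Q$, and $x_k$ is a reduced fraction with denominator $q_k$.
Since $u>6B$,
\[
\frac N{dmq_k}\ll\frac{NK}{dQ^2}\ll_\eta\frac{L^{2B}}Y=o(1).
\]
Thus $x_{4K+k}=x+k/d+o(1/N)$ for $|k|\leq K$, where $x=4K/d-1/(dm)$.

Take $a_p=e(-px)$ for $p\in\mathcal P$ and $a_p=0$ otherwise, and write
$U(y)=\sum_pa_pe(py)$. By (\ref{Window}) and the first bound in (\ref{Norms}),
\[
\Big|\sum_{|k|\leq K}\lambda_kU(x_{4K+k})\Big|\geq(1-\eta+o(1))|\mathcal P|.
\]
Cauchy's inequality, (\ref{Norms}) and (\ref{Many}) now show that for large $N$
\begin{equation}\label{Large}
\sum_{3K\leq k\leq5K}|U(x_k)|^2
\geq(1-O(\eta))\,e^\gamma\omega(u)\,\pi(N)\,|\mathcal P|.
\end{equation}

It remains to pass to multiplicative characters. A character of conductor $r$
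satisfies $|\tau(\chi)|^2\leq r$, and all primes in $\mathcal P$ exceed $Q$.
Hence
\[
|U(x_k)|^2\leq\sumstar_{a\bmod q_k}|U(a/q_k)|^2
\leq\sum_{r\mid q_k}\frac r{\varphi(q_k)}\ \sumstar_{\chi\bmod r}
\Big|\sum_pa_p\chi(p)\Big|^2.
\]
All prime factors of $q_k$ exceed $L/10$, so $\varphi(q_k)=(1+o(1))q_k$. Sum over
$k$, and consider the total weight given to a conductor $r$ which divides some
$q_k$. If $r>Q/2$, then $r=q_k$ for a single $k$, and the weight is $1+o(1)$.
Otherwise $r\leq10Q/L$. As $(r,m)=1$, it divides $O(K/r+1)$ of the $q_k$, and the
weight is $O((K+r)/Q)=o(1)$. The left side of (\ref{Large}) is therefore at most
$(1+o(1))\Delta(N,Q)|\mathcal P|$. Choosing $\eta$ small enough, we obtain Theorem
\ref{Lower} for any $\delta<e^\gamma\omega(u)-1$.

\medskip
Finally, by orthogonality the term belonging to a prime $q$ in Corollary \ref{AP}
equals $\sum_\chi|\sum_pa_p\chi(p)|^2$, summed over the nonprincipal characters
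modulo $q$. These are all primitive, so the corollary follows from Theorem
\ref{Main}.

\end{document}
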